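\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\epsilon}
\begin{document}
\title{Removal of the wavelet cutoff in Euclidean $\phi^3$ theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\phi^3$ Langevin equation with real coupling, mass $m^2-i\eps$ and a wavelet cutoff in the noise is shown to have a unique stationary solution in a half-plane, in infinite volume and at every coupling. After renormalization the cutoff can be removed in the whole super-renormalizable range, which includes white noise in four and five dimensions. The limit has Green functions of all orders, and the usual perturbation series is its asymptotic expansion.
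\end{abstract}

\section{Introduction}

Stochastic quantization represents a Euclidean field by the stationary solution of a Langevin equation \cite{PW}. A theory can then be regularized by smoothing the random force alone \cite{BHST}. Altaisky proposed to build this force from wavelets of restricted scales, and found that the one-loop Green function of the $\phi^3$ theory becomes finite \cite{A03,A06}. That result concerns a formal series at a fixed smallest scale. It leaves open whether a stationary solution exists, the potential being unbounded below, and whether anything remains when the smallest scale tends to zero.

Regularity structures remove the cutoff on a torus, up to a random explosion time \cite{H14,BHZ,BCCH,HS}. The global bounds known for the $\phi^4$ theory \cite{MW,GH,CMW} rely on a damping which the cubic potential lacks. For the cubic theory, the closest construction known to us \cite{OOT} is on the three-dimensional torus, at weak coupling, with a nonlocal taming term added to the action.

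In this paper the $\phi^3$ theory is constructed on $\R^d$ with no taming term, using Feynman's prescription $m^2\to m^2-i\eps$. There are two steps. First, the equation is shown to preserve a half-plane and to obey there a linear differential inequality. This inequality does not depend on the noise and gives bounds uniform in the cutoff and in the time. Second, these bounds are used to remove both the volume cutoff and the wavelet cutoff, for any real coupling. If the force has intensity $a^\nu$ at scale $a$, the construction works for $\nu>d-6$.

\section{Stochastic quantization with a wavelet cutoff}

Let $t$ be the extra time, $x\in\R^d$ and $L=\partial_t-\Delta$. Let $\xi$ be real white noise on $\R^{1+d}$. Fix a smooth real function $\varphi(t,x)$ of integral one, radial in $x$ and supported in the unit ball, and put
$$
\varphi_a(t,x)=a^{-d-2}\varphi(t/a^2,x/a),\qquad \psi_a=-a\,\partial_a\varphi_a .
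$$
The $\psi_a$ are the dilations of a wavelet, and $\varphi_A=\varphi_1+\int_A^1\psi_a\,da/a$ retains the scales $a\ge A$. For $\nu\ge0$ and $0<A\le1$ we take the force
\begin{equation}
\eta_A=\varphi_A*\eta,\qquad \eta=\rho*\xi,\qquad
\rho=\varphi_1+\int_0^1a^{\nu/2}\psi_a\frac{da}{a}.
\label{force}
\end{equation}
For $\nu=0$ the noise $\eta$ is white. In general $\hat\rho(0)=1$ and
\begin{equation}
|\hat\rho(\omega,k)|\le C(1+|\omega|^{1/2}+|k|)^{-\nu/2}.
\label{rho}
\end{equation}
Unlike the examples of \cite{A03}, our wavelet has compact support and also acts on $t$.

As $A\to0$ the one-loop tadpole stays finite only for $\nu>d-2$, the threshold that appears in \cite{A03} for a scale-dependent coupling. The theory is super-renormalizable for $\nu>d-6$. In this range we add a mass counterterm and a linear counterterm to the action, and the Langevin equation reads
\begin{equation}
\partial_t\phi-\Delta\phi+(m^2+\alpha_A)\phi+\frac\lambda2\phi^2
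=\eta_A+\frac{2\beta_A-m^2\alpha_A}{\lambda}.
\label{lang}
\end{equation}
The coupling $\lambda$ is real and $\eps=-\im m^2$ is positive. The field is therefore complex, as in the complex Langevin method \cite{P83}. We call a smooth solution \emph{admissible} if $\im(m^2+\lambda\phi)<0$ everywhere, and if $|\phi|$ and $1/|\im(m^2+\lambda\phi)|$ grow at most polynomially in $(t,x)$. Below, $\|\cdot\|_p$ is the $L^p$ norm over the noise, $1\le p<\infty$, and $\phi(f)$ is the field smeared with $f\in C_c^\infty(\R^{1+d})$.

\medskip\noindent{\bf Theorem.}
{\em Let $d\ge1$, $\nu\ge0$ and $\nu>d-6$. There are real even polynomials $\alpha_A(\lambda)$, $\beta_A(\lambda)$, vanishing at $\lambda=0$ and independent of $m^2$, such that the following holds for all real $\lambda\ne0$ and all $m^2$ with $\re m^2>0$ and $\eps>0$.

{\rm(a)} For each $A$, equation \eqref{lang} has almost surely exactly one admissible solution $\phi_A$ on $\R^{1+d}$. Every admissible solution on $t\ge0$ approaches $\phi_A$ as $t\to\infty$, locally uniformly in $x$.

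{\rm(b)} There is a random distribution $\phi$ with $\|\phi_A(f)-\phi(f)\|_p\to0$ as $A\to0$, for all $f$ and $p$. Its Green functions are holomorphic in $m^2$ and invariant under translations and spatial rotations. Their connected parts decay faster than any power of the distance. For $\nu=0$, $\phi$ does not depend on the wavelet.

{\rm(c)} The coefficients of the perturbation series of \eqref{lang} have limits $\phi^{(j)}$ as $A\to0$ whenever $\re m^2>0$, real $m^2$ included. Let $m^2$ range over a compact subset of this half-plane, with $|\lambda|\le1$ and $\eps\ge|\lambda|^k$ for some fixed $k\ge1$. Then for all $n$, $p$ and $f$
\begin{equation}
\Bigl\|\phi(f)-\sum_{j<n}\lambda^j\phi^{(j)}(f)\Bigr\|_p\le C|\lambda|^n .
\label{asym}
\end{equation}
In this range $\phi$ is not Gaussian when $|\lambda|$ is small.

{\rm(d)} For each $f$ and almost every real $m_0^2>0$, the value of $\phi(f)$ at $m^2=m_0^2-i\eps$ has almost surely a finite limit as $\eps\to0$.}
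\medskip

For the proof it is convenient to complete the square. With
$$
g=-\lambda/2,\qquad u=g\phi-m^2/2,\qquad z=-m^4/4,
$$
equation \eqref{lang} becomes
\begin{equation}
Lu=F(u)+z,\qquad F(u)=u^2-\alpha_Au-\beta_A+g\eta_A .
\label{ueq}
\end{equation}
All coefficients of $F$ are real, while $\im z=\frac12\eps\re m^2>0$. Admissible solutions have $\im u>0$.

The constants $C,c>0$ change from line to line. They may depend on $d,\nu,\varphi$, on a bound for $|\lambda|$ and on a compact set containing $m^2$. From Section 4 on, this set lies in $\re m^2>0$. They never depend on $A$, on $\eps$ or on the volume, unless this is indicated.

\section{Langevin equation on a short time interval}

Let us recall what the local theory gives. Choose an irrational $\delta>0$ slightly smaller than $\min\{2,(6-d+\nu)/2\}$ and give the noise symbol $\Xi$ the parabolic degree $\delta-4$. Since $\delta>0$, the equation is subcritical and generates a regularity structure \cite{BHZ}. We fix the usual compactly supported truncation $K$ of the heat kernel, radial in $x$. Thus $LK$ is the Dirac measure plus a function $\tilde K\in C_c^\infty$. Let $Z_A$ be the BPHZ model of $\eta_A$ and $\cR$ its reconstruction operator. Three published results are used.

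The first is the BPHZ theorem \cite{HS} (see also \cite{CH}). Suppose that a stationary noise satisfies the spectral gap inequality for the Sobolev norm that corresponds to its degree, and that all trees other than $\Xi$ have degree above $-(d+2)/2$. Then on compact sets the BPHZ models of its mollifications have all moments bounded uniformly in the mollification scale. They converge in every $L^p$ to a limit that does not depend on the mollifier. Here the spectral gap inequality follows from \eqref{rho} and the Gaussian Poincar\'e inequality. The lowest degree after that of $\Xi$ is at least $\min\{2\delta-4,\delta-3\}$. It exceeds $-(d+2)/2$ because $\nu\ge0$ and $\nu>d-6$ imply $\nu>d/2-3$.

The second result identifies the renormalized equation \cite[Section 5]{BCCH}. If $U$ solves the abstract equation with right side $U^2+z+g\Xi$ for the model $Z_A$, then $u=\cR U$ solves the classical equation with one counterterm for each tree $\sigma$ of degree $|\sigma|<0$. If $\sigma$ contains $n$ noises, this counterterm is $g^n$ times a real BPHZ constant times a polynomial in $z$, $u$ and the derivatives of $u$. Give $z$ the weight $4$ and $\partial^lu$ the weight $2+|l|$. The polynomial then has weight $|\sigma|+4-n\delta<4$, so it is a multiple of $1$, $u$ or $\partial_{x_i}u$. The constants in front of $\partial_{x_i}u$ vanish by reflection symmetry, and those with odd $n$ vanish because the noise is symmetric. We obtain \eqref{ueq}, and this defines $\alpha_A$ and $\beta_A$.

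The third is the calculus of modelled distributions \cite[Theorems 3.10, 5.12, 7.1, Proposition 6.12, Lemma 7.3]{H14}. Write $\cD^{\gamma,r}$ for the modelled distributions of order $\gamma$ whose lowest degree, and whose exponent of singularity at an initial time $s$, are both at least $r\le0$. The abstract convolution $\cK$ with $K$ raises degrees by two, up to polynomials, and $\cR\cK=K*\cR$. The product maps
$$
\cD^{\gamma_1,r_1}\times\cD^{\gamma_2,r_2}\to
\cD^{\min\{\gamma_1+r_2,\gamma_2+r_1\},\,r_1+r_2}.
$$
For $\gamma>0$ and $r>-2$, the abstract heat convolution $\cP1_{t>s}$ maps $\cD^{\gamma,r}$ to $\cD^{\gamma+2,0}$. On a time interval of length $T\le1$ its norm is $O(T^\theta)$ for some $\theta>0$. These bounds are polynomial in the norm of the model, and the operations are locally Lipschitz in the model. The bounds are local, apart from the Gaussian tail of the heat kernel, so on a torus they do not depend on the period.

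We now introduce the volume cutoff. Let $R$ be a large power of $2$. Replace $\xi$ by the spatially periodic extension of its restriction to $\R\times[-R,R)^d$, keeping the same BPHZ constants. Since $K$, $\rho$ and $\varphi$ have compact support, the model near a point depends only on $\xi$ within a fixed distance. The periodic models therefore have the same local laws as $Z_A$, jointly in $A$. Let $S=S_{A,R}$ be $2$ plus the largest norm of the periodic model on a ball of radius $2$ centred in $|t|\le2R$. It is controlled by the maximum of $O(R^{d+1})$ variables with bounded moments, whence
\begin{equation}
\|S_{A,R}\|_p\le C_{p,\kappa}R^\kappa\qquad\text{for all }p\text{ and all }\kappa>0 .
\label{Smom}
\end{equation}

Next we subtract the singular part of the solution, as in \cite{DD,BCCH}. Take the least $n_0$ with $(n_0+1)\delta>2$ and put
$$
\bPhi_1=\cK\Xi,\qquad \bPhi_n=\cK\sum_{i+j=n}\bPhi_i\bPhi_j,\qquad
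\bPhi=\sum_{n\le n_0}g^n\bPhi_n,\qquad \Phi_A=\cR\bPhi .
$$
By induction $\bPhi_n$ has lowest degree at least $\min\{0,n\delta-2\}$, and its order can be taken as large as needed. The field $\Phi_A$ is a polynomial in $g$ and in the noise, with finite range, and is real for real $g$. As $A\to0$ it converges as a distribution, in every $L^p$, to a limit $\Phi$.

We have $\bPhi=\cK Y$ with $Y=g\Xi+\sum_{i+j\le n_0}g^{i+j}\bPhi_i\bPhi_j$. Hence $U=\bPhi+W$ solves the abstract equation for $t>s$ if
\begin{equation}
\begin{split}
W=e^{(t-s)\Delta}w(s)+\cP1_{t>s}\Bigl(&W^2+2\bPhi W+z-\tilde K*\cR Y\\
&+\sum_{\substack{i,j\le n_0\\ i+j>n_0}}g^{i+j}\bPhi_i\bPhi_j\Bigr).
\end{split}
\label{fix}
\end{equation}
Take $2-\delta<\gamma<2$. For continuous periodic data $w(s)$ the first term lies in $\cD^{\gamma,0}$, with norm at most $C\|w(s)\|_\infty$. For $W\in\cD^{\gamma,0}$ the bracket lies in $\cD^{\gamma+\delta-2,r}$, where
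$$
r=\min\{\delta-2,\ (n_0+1)\delta-4\}>-2 .
$$
So \eqref{fix} is a contraction on a short time interval. Its right side is polynomial in $(w(s),g,z)$, and these may be complex. The function $w=\cR W$ is the coefficient of the unit in $W$, and is bounded by the norm of $W$.

This yields the following local statement, with constants uniform for bounded complex $\lambda$ and $m^2$. Let $|s|\le R$, $M\ge1$ and $\|w(s)\|_\infty\le M$. Then the periodic solution $u=\Phi_A+w$ of \eqref{ueq} exists for $0\le t-s\le T=(MS)^{-C}$, and
\begin{equation}
\|w(t)-e^{(t-s)\Delta}w(s)\|_\infty\le\Bigl(\frac{t-s}{T}\Bigr)^\theta .
\label{local}
\end{equation}
In the supremum norm, $w$ is holomorphic in $(w(s),\lambda,m^2)$ and Lipschitz in $w(s)$ and in the model.

Only one consequence of \eqref{local} is needed for the global bounds. Let $\lambda$ be real, and for any function $v$ put
$$
\cL_v=L+\alpha_A-2\re v .
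$$
Let $v^0$ be the real solution with $z=0$ and $w(s)=0$. Let $P_tf$ solve $\cL_{v^0}P_tf=0$ with $P_sf=f$. Then $P_tf$ is the derivative of the solution with respect to $w(s)$ in the direction $f$, and Cauchy's estimate applies to \eqref{local}. Thus there is $T_0=S^{-C}$ such that
\begin{equation}
|v^0-\Phi_A|\le1,\qquad
\|P_tf-e^{(t-s)\Delta}f\|_\infty\le\tfrac1{40}\|f\|_\infty,\qquad 0\le t-s\le T_0 .
\label{ref}
\end{equation}

\section{Langevin equation in the half-plane}

In this section $\lambda$ is real and $A>0$. All coefficients are then smooth, and the parabolic comparison principle holds for each operator $\cL_v$. Invariant convex regions have been used for the deterministic complex equation $Lu=u^2$ \cite{GNSY,St}. Expressions related to the hyperbolic distance, like $\Psi$ below, are familiar from random operators \cite{FHS,AEK}. The point here is that they give an inequality compatible with renormalization.

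Let $u$ solve \eqref{ueq} and put $b=\im u$. Since $F$ has real coefficients,
\begin{equation}
\cL_ub=\im z .
\label{beq}
\end{equation}
Hence $b$ stays positive if it is positive initially. Let $v$ be a real or complex solution of $Lv=F(v)+z'$, where $z'$ is a function, and put $q=u-v$. Then
$$
Lq=(u+v-\alpha_A)q+z-z' .
$$
The function $\Psi=|q|^2/b$ is jointly convex in $(q,b)$, so
\begin{align*}
L\Psi&\le\frac{2\re(\bar q\,Lq)}{b}-\frac{|q|^2}{b^2}Lb\\
&=(2\re v-\alpha_A)\Psi+\frac{2\re(\bar q(z-z'))}{b}-\frac{|q|^2}{b^2}\im z .
\end{align*}
The term $\re u$ has cancelled. Maximizing the last two terms over $q/b$, we get
\begin{equation}
\cL_v\,\frac{|u-v|^2}{\im u}\le\frac{|z-z'|^2}{\im z}.
\label{key}
\end{equation}
The operator on the left is linearized at the comparison function $v$, however large $u$ may be.

Let us use \eqref{key} to exclude blow-up. Denote by $u_{A,R}=\Phi_A+w_{A,R}$ the periodic solution with $w_{A,R}=-m^2/2$ at $t=-R$. For the rest of this section we omit the indices $A,R$, and we measure $w$ by
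$$
N(w)=\frac{1+|w|^2}{\im w}\ \ge\ \max\Bigl\{|w|,\frac1{\im w}\Bigr\}.
$$
On an interval $[s,s+T_0]$ put $h=P_t1$, so that $\frac12\le h\le\frac32$ by \eqref{ref}. For $\mu\ge1$ the real function $v_\mu=v^0-\mu h$ satisfies
$$
Lv_\mu=F(v_\mu)-\mu^2h^2,\qquad \cL_{v_\mu}=\cL_{v^0}+2\mu h .
$$
Thus $v_\mu$ is a comparison function with a mass as large as we wish. Put $\Psi_\mu=|u-v_\mu|^2/b$. By \eqref{key}, $\cL_{v_\mu}\Psi_\mu\le C\mu^4/\eps$. For $c_1,c_2\ge0$ we also have
$$
\cL_{v_\mu}\bigl[h\,(c_1e^{-\mu(t-s)}+c_2)\bigr]\ge\mu c_2/2 .
$$
The comparison principle gives
\begin{equation}
\sup_x\Psi_\mu(t)\le\tfrac32e^{-\mu(t-s)}\sup_x\Psi_\mu(s)+C\mu^3/\eps .
\label{psimu}
\end{equation}

Now put $N_\mu=(\mu^2+|w|^2)/b$. By \eqref{ref},
$$
|u-v_\mu-w|\le\tfrac52\mu,\qquad |u-v_{2\mu}-w|\le4\mu,\qquad
|u-v_\mu|+|u-v_{2\mu}|\ge\mu h\ge\mu/2 .
$$
Hence $N_\mu$ and $\Psi_\mu+\Psi_{2\mu}$ are comparable, with absolute constants. Adding \eqref{psimu} for $\mu$ and $2\mu$, we find
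$$
\sup_xN_\mu(t)\le C_1e^{-\mu(t-s)}\sup_xN_\mu(s)+C\mu^3/\eps
$$
with an absolute constant $C_1\ge2$. Choose $\mu=T_0^{-1}\log(2C_1)$. Over each interval of length $T_0$ the first term is then at most half of the initial value. At $t=-R$ we have $N_\mu\le C\mu^2/\eps$, so $N_\mu\le C\mu^3/\eps$ as long as the solution exists. This bounds $|w|$. Therefore the solution exists on all of $[-R,R]$, and
\begin{equation}
N(w_{A,R})\le B:=S_{A,R}^{\,C}/\eps .
\label{apriori}
\end{equation}
We enlarge the exponent $C$ so that $B\ge1/T_0$.

The same inequality shows that the solution forgets distant data. Let $Q_\ell$ be a cube of half-side $\ell$ in $\R^{1+d}$, lying in $|t|\le R$, and let $Q_{\ell/2}$ be the concentric cube of half the size. Let $u=u_{A,R}$. Let $u'$ be any solution with $\im u'>0$ that has the same force as $u$ on $Q_\ell$, and put $\Psi=|u'-u|^2/\im u'$. By \eqref{key} with $v=u$ we have $\cL_u\Psi\le0$ on $Q_\ell$.

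We first bound the speed of propagation. Let $T=c_0/B$, where $c_0\le1/4$ is a small constant depending on $d$. Fix $s$ and $x$. Take a continuous periodic function $0\le f\le1$ that vanishes for $|x'-x|\le1/3$ and equals one for $2/3\le|x'-x|\le4/3$. Since $|\re u-v^0|\le B+1\le2B$, the function
$$
H=e^{4B(t-s)}P_tf\ge0
$$
satisfies $\cL_uH\ge0$ on $[s,s+T]$. For small $c_0$, \eqref{ref} gives $H(t,x)\le e/20$, and $H(t,x')\ge19/20$ for $|x'-x|=1$.

Suppose that $\cL_u\chi\le0$ on $[s,s+T]\times\{|x'-x|\le1\}$ and that $\chi\le0$ there at time $s$. Comparison with a multiple of $H$ gives $\chi(t,x)\le\frac12\sup\chi_+$. If the same hypotheses hold on the ball of radius $n$, iteration gives
\begin{equation}
\chi(t,x)\le2^{-n}\sup\chi_+ .
\label{speed}
\end{equation}

Next, put $\Gamma=\im z/B$. By \eqref{beq} and $b\le B$ we have $\cL_u(e^{-\Gamma(t-s)}b)\ge0$. We may therefore apply \eqref{speed} to
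$$
\chi=\Psi-e^{-\Gamma(t-s)}\,b\,\sup_{|x'-x|\le n}\frac{\Psi}{b}(s,x') .
$$
Using $1/b\le B$, we obtain
$$
\frac\Psi b(s+T,x)\le e^{-\Gamma T}\sup_{|x'-x|\le n}\frac\Psi b(s,x')
+2^{-n}B\sup_{Q_\ell}\Psi .
$$
Take $n=\lfloor\sqrt{\ell/2}\rfloor$ and repeat this step $n$ times, going backward from a point of $Q_{\ell/2}$. All the cylinders involved lie in $Q_\ell$. At that point
$$
\Psi\le B^2\bigl(e^{-n\Gamma T}+n2^{-n}\bigr)\sup_{Q_\ell}\Psi .
$$
Since $\Gamma T\ge c\eps/B^2$, and $\eps/B^2$ is bounded, it follows that
\begin{equation}
\sup_{Q_{\ell/2}}\Psi\le CB^2\exp\bigl(-c\,\eps\sqrt\ell/B^2\bigr)\sup_{Q_\ell}\Psi .
\label{forget}
\end{equation}
The cutoff $A$ enters \eqref{apriori} and \eqref{forget} only through $S$.

\section{Green functions without cutoffs}

We begin with the volume cutoff. From now on cubes are centred at the origin unless stated otherwise. On $Q_{R/2}$ the fields $\eta_A$ and $\Phi_A$ are the same for the periods $2R$ and $4R$ as in infinite volume.

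Let $E_R$ be the event that $S_{A,R}$ and $S_{A,2R}$ are at most $R^\kappa$. Here $\kappa$ is so small that $(\eps B)^2\le R^{1/8}$ on $E_R$ for both tori. By \eqref{Smom}, the complement of $E_R$ has probability $O(R^{-n})$ for every $n$. Suppose that $R\ge\eps^{-24}$. On $E_R$ the exponent in \eqref{forget} with $\ell=R/2$ is then at least $cR^{1/4}$ in absolute value, and all the other factors are polynomial in $R$. Hence
\begin{equation}
\sup_{Q_{R/4}}|w_{A,R}-w_{A,2R}|\le Ce^{-cR^{1/4}}\qquad\text{on }E_R .
\label{good}
\end{equation}
Outside $E_R$ we use \eqref{apriori}, \eqref{Smom} and H\"older's inequality. The result is
\begin{equation}
\Bigl\|\sup_{Q_{R/4}}|w_{A,R}-w_{A,2R}|\Bigr\|_p\le C_{p,n}R^{-n}
\qquad\text{for all }p,\ n\text{ and }R\ge\eps^{-24},
\label{cauchy}
\end{equation}
uniformly in $A$. The set $\{N\le B\}$ is a disc, on which $N$ has Lipschitz constant at most $3B^2$. So \eqref{cauchy} also holds for the differences of $N(w_{A,R})$.

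Summing over dyadic $R$, we see that $w_{A,R}$ converges locally uniformly to a function $w_A$, almost surely and in $L^p$, at the rate \eqref{cauchy}. Moreover
\begin{equation}
\Bigl\|\sup_{Q_R}N(w_A)\Bigr\|_p\le C_{p,\eps}R .
\label{Nmom}
\end{equation}
Thus $u_A=\Phi_A+w_A$ solves \eqref{ueq} on $\R^{1+d}$, and it is smooth by parabolic regularity. By the Borel--Cantelli lemma $N(w_A)$ and $\Phi_A$ grow at most polynomially, so the solution is admissible.

Let $u'$ be another admissible solution. Almost surely $E_R$ holds for all large $R$. For the pair $u_{A,R}$, $u'$ the supremum of $\Psi$ over $Q_{R/2}$ is polynomial in $R$. Hence \eqref{forget} gives $u_{A,R}\to u'$, that is, $u'=u_A$. If $u'$ is defined only for $t\ge0$, apply \eqref{forget} to the cube of half-side $t/2$ centred at $(t,0)$, with $4t\le R<8t$. It shows that $u'(t,\cdot)-u_A(t,\cdot)\to0$ locally uniformly. This proves (a).

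We turn to the wavelet cutoff. Fix $R$ and $S_*$, and consider two cutoffs $A$, $A'$ on the event $S_{A,R},S_{A',R}\le S_*$. By \eqref{apriori} both solutions stay in a fixed ball. We may therefore cover $[-R,R]$ by a fixed number of intervals on which the local statement \eqref{local} applies, with its Lipschitz bound. This gives
$$
\sup|w_{A,R}-w_{A',R}|\le C_{R,S_*,\eps}\,\|Z_A;Z_{A'}\| ,
$$
where the last factor is the distance between the periodic models. It tends to zero in probability as $A,A'\to0$, and the excluded event has small probability when $S_*$ is large. All moments being bounded, $w_{A,R}$ converges in every $L^p$.

Since \eqref{cauchy} is uniform in $A$, the functions $w_A$ also converge, locally uniformly and in every $L^p$. Their limit $w$ is continuous and satisfies \eqref{Nmom}, so $\im w>0$. The field without cutoffs is
\begin{equation}
\phi=g^{-1}\bigl(\Phi+w+m^2/2\bigr).
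\label{field}
\end{equation}

The remaining assertions of (b) follow from the construction. Each $w_{A,R}$ is holomorphic in $m^2$, and the limits are uniform on compact subsets of the quadrant $\re m^2>0$, $\eps>0$. By uniqueness, $\phi_A$ transforms covariantly under translations and spatial rotations of $\xi$, and hence so does $\phi$. By \eqref{cauchy}, $\phi(f)$ lies within $O(R^{-n})$ in $L^p$ of a variable that depends only on the noise in $Q_{2R}$. Translates of such variables are independent when their cubes are disjoint, which gives the decay of the connected Green functions. Finally, $\phi$ is determined by the limiting model, and for $\nu=0$ this model does not depend on $\varphi$.

For white noise and $d\le4$ the smearing in $t$ can be dropped. Indeed, $w$ is continuous, so only $\Phi_A$ has to be examined. Put $X_A=K*\xi*\varphi_A$. Then $\Phi_A=gX_A$ for $d\le3$, and
$$
\Phi_A=gX_A+g^2K*(X_A^2-\langle X_A^2\rangle)\qquad\text{for }d=4 .
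$$
The convolution of $K$ with a test function supported at one time is bounded and has compact support. For $d=4$ the covariances of the $X_A$ are bounded by $C(|t|^{1/2}+|x|)^{-2}$, whose square is locally integrable. By dominated convergence the smeared $\Phi_A$ converges in $L^2$, and hence in every $L^p$, being a polynomial of fixed degree in the noise. So the equal-time Green functions on $\R^d$ converge as well.

\section{Perturbation expansion and real mass}

Let us compare \eqref{field} with the diagrams obtained by iterating \eqref{lang}. Let $m^2$ range over a closed disc $\Omega$ in $\re m^2>0$, centred on the real axis. Every compact subset of this half-plane lies in the interior of such a disc. For the moment $\eps$ may have either sign and $\lambda$ may be complex. Put $2r_0=\min_\Omega\re m^2$.

At $\lambda=0$ the function $y=w+m^2/2$ solves $Ly=-m^2y+y^2$. In time $T$ this equation maps the ball $\|y\|_\infty\le r_0$ into the ball of radius $r_0e^{-r_0T}$. Take $T=S^{-C}$ as in \eqref{local}. By Cauchy's estimate, switching on $\lambda$ changes the solution on such an interval by at most $C|\lambda|$. The ball is therefore mapped into itself if $|\lambda|\le cT$. It follows that $w_{A,R}$ exists on $[-R,R]$, is bounded by a constant and is holomorphic for
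\begin{equation}
|\lambda|\le S^{-C},\qquad m^2\in\Omega .
\label{disc}
\end{equation}
In particular, its Taylor coefficients in $\lambda$ satisfy $|w^{(j)}_{A,R}|\le CS^{Cj}$.

These coefficients have a limit in infinite volume. On $E_R$, and at a point of $Q_{R/4}$, the difference $w_{A,R}-w_{A,2R}$ is holomorphic and bounded for $|\lambda|\le R^{-C\kappa}$, $m^2\in\Omega$. It satisfies \eqref{good} when $\lambda$ is real and $m^2$ lies in a fixed small disc below the real axis. Apply the two-constants theorem, first in $m^2$ and then in $\lambda$. It extends \eqref{good}, with a smaller $c$, to $|\lambda|\le\frac12R^{-C\kappa}$ and to all $m^2$ in any smaller disc concentric with $\Omega$. Cauchy's formula on $E_R$, and the bound $CS^{Cj}$ outside $E_R$, now give
\begin{equation}
\Bigl\|\sup_{Q_{R/4}}|w^{(j)}_{A,R}-w^{(j)}_{A,2R}|\Bigr\|_p\le C_{j,p,n}R^{-n},
\label{coef}
\end{equation}
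with no restriction on $\eps$.

Hence the limits $w_A^{(j)}$ exist and grow at most polynomially. Together with the coefficients of $\Phi_A$, they solve the linear equations obtained by expanding \eqref{ueq} in $\lambda$. For $\re m^2>0$ the only polynomially bounded solution of each equation is the convolution of its right side with $G_0=(L+m^2)^{-1}$. So these are the coefficients of the usual stochastic diagram expansion. For fixed $R$, the Lipschitz dependence on the model in the region \eqref{disc} shows that $w^{(j)}_{A,R}$ converges as $A\to0$. By \eqref{coef}, so does $w_A^{(j)}$.

Now let $\lambda$ be real and small, let $\eps\ge|\lambda|^k$, and choose $R$ between $|\lambda|^{-24k}$ and $2|\lambda|^{-24k}$. By \eqref{cauchy} and \eqref{coef}, replacing $w_A$ and $w_A^{(j)}$ by $w_{A,R}$ and $w^{(j)}_{A,R}$ costs less than any power of $\lambda$. By \eqref{Smom}, the event $S^C\le|\lambda|^{-1/2}$ fails with probability smaller than any power of $\lambda$. On this event \eqref{disc} gives
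$$
\Bigl|w_{A,R}-\sum_{j<2n}\lambda^jw^{(j)}_{A,R}\Bigr|\le C|\lambda|^n .
$$
The complementary event contributes less than any power of $\lambda$, by \eqref{apriori} and the bound on the coefficients. The terms with $n\le j<2n$ are $O(|\lambda|^n)$ in $L^p$. Letting $A\to0$ and using \eqref{field}, with $n+1$ in place of $n$, we obtain \eqref{asym}. For $|\lambda|$ bounded away from zero, \eqref{asym} follows from \eqref{Nmom}.

The first two coefficients are
$$
\phi^{(0)}=G_0*\eta,\qquad
\phi^{(1)}=-\tfrac12G_0*{:}(\phi^{(0)})^2{:}+\text{const}.
$$
Let $\mathcal C$ be the two-point function of $\phi^{(0)}$, and let $\check G_0$ be the reflection of $G_0$. The connected three-point function is
$$
\langle\phi(f)^3\rangle_c=-3\lambda\int(\check G_0*f)(\mathcal C*f)^2\,dt\,dx+O(\lambda^2).
$$
We have $\int G_0=m^{-2}$ and $\int\mathcal C=m^{-4}$. For a sufficiently wide dilation of a nonzero $f\ge0$, the ratio of the integral to $m^{-10}\int f^3$ is therefore close to one. So the field is not Gaussian for small $\lambda$, and (c) is proved.

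It remains to let $\eps\to0$. A real test function is a difference of two nonnegative ones, so let $f\ge0$, $f\ne0$. The variable $\Phi(f)$ does not depend on $m^2$. The variable $w(f)$ is holomorphic in $m^2$ with values in $L^p$. By Cauchy's formula it has a version that is almost surely holomorphic on the quadrant, with positive imaginary part. Thus $(w(f)-i)/(w(f)+i)$ is a holomorphic function of modulus less than one. By Fatou's theorem it has boundary values almost everywhere on the positive real axis. By the Riesz uniqueness theorem these equal $1$ only on a null set. Fubini's theorem gives (d).

The construction has the following limits. The field is complex, and reflection positivity is not claimed. The theory is defined by its Langevin equation, and we have not identified it with a functional integral. Real masses are reached only almost everywhere, and without bounds on moments. The cancellation behind \eqref{key} is special to a cubic potential.

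\end{document}
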